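\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\QT}{\widetilde{QT}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CA}{$C^*$-algebra}

\title{Tracial approximate divisibility, strict comparison\\ and stable rank one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Fu, Li and Lin that a simple tracially approximately divisible \CA\ has strict comparison and is purely infinite or of stable rank one. Separability is not needed. The main step is an elementary argument that strict comparison alone forces this dichotomy. In particular, finite simple $\Z$-stable \CA s, unital or not, have stable rank one.
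\end{abstract}

\section{Introduction}

Strict comparison and stable rank one have long been derived side by side from divisibility conditions. R\o rdam did this for tensor products with UHF algebras (\cite{R91}, \cite{R92}), Blackadar, Kumjian and R\o rdam for approximately divisible algebras (\cite{BKR}), and R\o rdam again for unital $\Z$-stable algebras (\cite{R04}). Tracial versions of divisibility, in which a Cuntz-small part of the algebra is disregarded, are studied in \cite{HO}, \cite{FL}, \cite{CLS} and \cite{AGJP}.

Fu, Li and Lin proved that a separable simple tracially approximately divisible \CA\ has strict comparison, and that it has stable rank one unless it is purely infinite (Theorems 4.11 and 5.2 and Corollary 6.5 of \cite{FLL}). This settled Robert's question on stably projectionless $\Z$-stable algebras (\cite{Rob}). Their proof first changes the definition by means of a central sequence algebra. It then computes the Cuntz semigroup, in order to find a hereditary subalgebra with continuous scale. It finishes with an approximation by products of nilpotents from \cite{FL} and Brown's stable isomorphism theorem.

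A second route is Lin's theorem that a finite separable simple \CA\ whose Cuntz semigroup is almost unperforated and almost divisible has stable rank one (\cite{Lin}). This rests on the theory of tracial oscillation zero (\cite{FLosc}). Thiel recently showed that, for non-elementary simple algebras, almost divisibility follows from strict comparison by \emph{traces} (\cite{T26}). Combined with \cite{Lin}, this gives stable rank one under that hypothesis.

The present paper proves the theorem of Fu, Li and Lin without these tools and without separability (see Corollary \ref{Cmain}). Divisibility is used only to get strict comparison (see Theorem \ref{Tsc}). We then show directly that \emph{every simple \CA\ with strict comparison is purely infinite or has stable rank one} (see Theorem \ref{Tsr}). Here comparison is by quasitraces. We have not found this statement in the literature in this generality. Its proof takes about a page and makes no distinction between unital and projectionless algebras.

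The idea is as follows. Suppose that $y$ is a limit of invertible elements and that $yb=0$, where $b\ge 0$. We show that $y+r$ is again a limit of invertibles whenever the rank of $r$ is less than a third of the rank of $b$ (see Lemma \ref{Lkey}). If also $rb=0$, then $y+r$ still annihilates $b$. So the step can be repeated any number of times with the same $b$. In a simple algebra, sums of elements of small rank are dense, and so every element with a kernel is reached.

Several ingredients come from earlier work. Our proof of strict comparison is a streamlined form of the argument in Lemmas 3.1 and 3.2 of \cite{HO} and Theorem 5.2 of \cite{FLL}, which goes back to R\o rdam. The reduction to zero divisors is from \cite{R91}. The use of a positive element together with square-zero elements is from Section 6 of \cite{FLL}; the identity \eqref{Eid} below replaces the spectral computation made there. Theorem \ref{Tsr} also has an algebraic forerunner in O'Meara's theorem that directly finite simple regular rings with weak comparability are unit-regular (\cite{OM}). What is new here is Lemma \ref{Lkey} and its iteration.

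Section 2 lists the standard facts on Cuntz comparison that we use. Section 3 extracts approximately central matrix units from the definition of tracial approximate divisibility. Section 4 proves strict comparison. Section 5, whose main theorem is independent of Sections 3 and 4, treats stable rank one.

\section{Preliminary}

\begin{nota}
Let $A$ be a \CA. Its minimal unitization is $\widetilde A$, so $\widetilde A=A$ if $A$ is unital. It has \emph{stable rank one} if the group $GL(\widetilde A)$ of invertible elements is dense in $\widetilde A$. For $b\in A_+$, put $\Her(b)=\overline{bAb}$. We write $x\approx_\ep y$ for $\|x-y\|<\ep$.

Let $\K$ be the compact operators on $\ell^2$, and let $e_{ij}$ denote matrix units. We regard $A$ and $M_N(A)$ as corners of $A\otimes\K$. A \CA\ is \emph{elementary} if it is isomorphic to the compact operators on some Hilbert space. The function $f_\ep$ is $0$ on $[0,\ep/2]$, is $1$ on $[\ep,\infty)$, and is linear in between.
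\end{nota}

\begin{df}\label{Dcu}
For $a,b\in(A\otimes\K)_+$, write $a\lesssim b$ if $a$ is a norm limit of elements $w^*bw$. The classes under mutual subequivalence form the Cuntz semigroup $\Cu(A)$, with addition given by direct sum. For an \emph{arbitrary} $x\in A\otimes\K$, let $\la x\ra$ be the class of $x^*x$. For positive $x$ this is the class of $x$ itself.

The following rules are standard (see Section 2 of \cite{R92} and Section 2 of \cite{KR}). The first two will be used without comment.
\begin{enumerate}
\item[(C1)] $\la x^*\ra=\la x\ra$, and $\la uxv\ra\le\la x\ra$ for all multipliers $u,v$. Also $\la x+y\ra\le\la x\ra+\la y\ra$, with equality if $x$ and $y$ are positive and orthogonal.
\item[(C2)] If $b\ge0$ and $x\in\Her(b)$, for example if $0\le x\le b$, then $\la x\ra\le\la b\ra$.
\item[(C3)] For each $\xi\in\Cu(A)$, the set $\{x:\la x\ra\le\xi\}$ is norm closed.
\item[(C4)] If $r\in A$, $c\in A_+$ and $\la r\ra\le\la c\ra$, then $r$ is a limit of elements $ucv$ with $u,v\in A$. (Indeed, $r\in\overline{Ar^*r}$, and $r^*r$ is a limit of elements $w^*cw$ with $w\in A$.)
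\end{enumerate}
We also use Glimm's lemma (see Proposition 3.10 of \cite{RR}) in the following form.
\begin{enumerate}
\item[(C5)] Let $A$ be simple and non-elementary, let $0\ne b\in(A\otimes\K)_+$ and let $n\in\N$. Then $\Her(b)$ contains $n$ mutually orthogonal, Cuntz equivalent positive elements of norm one. Applying this to a non-zero diagonal entry of $b$ gives $t\in A_+\setminus\{0\}$ with $n\la t\ra\le\la b\ra$.
\end{enumerate}
\end{df}

\begin{df}\label{Dsc}
Let $A$ be simple. Let $\QT(A)$ be the cone of densely defined lower semicontinuous 2-quasitraces on $A\otimes\K$. For $\tau\in\QT(A)$, the \emph{rank} of $x\in A\otimes\K$ is $d_\tau(x)=\lim_{\ep\to0}\tau(f_\ep(x^*x))$. It defines an additive, order preserving map $\Cu(A)\to[0,\infty]$. If $\tau\ne0$, then $d_\tau(x)>0$ for all $x\neq0$. Moreover, $d_\tau((a-\eta)_+)<\infty$ for all $a\ge0$ and $\eta>0$.

The algebra $A$ has \emph{strict comparison} if $a\lesssim b$ whenever $a,b\in(A\otimes\K)_+$, $b\ne0$, and $d_\tau(a)<d_\tau(b)$ for all $\tau\in\QT(A)\setminus\{0\}$. It is \emph{purely infinite} if $A\not\cong\C$ and any two non-zero positive elements of $A$ are Cuntz equivalent. Thus, if $A$ has strict comparison and $\QT(A)=\{0\}$, then $A$ is purely infinite.

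The semigroup $\Cu(A)$ is \emph{almost unperforated} if $(k+1)\xi\le k\zeta$ for some $k\in\N$ implies $\xi\le\zeta$. As in \cite{FLL}, we use the following general fact (Proposition 3.2 of \cite{R04} and Propositions 4.2 and 6.2 of \cite{ERS}).
\begin{enumerate}
\item[(C6)] If $A$ is simple and $\Cu(A)$ is almost unperforated, then $A$ has strict comparison.
\end{enumerate}
\end{df}

\section{Tracial approximate divisibility}

\begin{df}[Definition 5.2 of \cite{FL}, Definition 4.3 of \cite{FLL}]\label{Dtad}
A simple \CA\ $A$ is \emph{tracially approximately divisible} if the following holds. Suppose we are given $\ep>0$, a finite set $\mathcal F\subset A$, a positive contraction $e\in A$ with $ex\approx_{\ep/4}x\approx_{\ep/4}xe$ for $x\in\mathcal F$, an element $s\in A_+\setminus\{0\}$, and $n\in\N$. Then one can find a positive contraction $\theta\in A$ with $\theta\lesssim s$, a $C^*$-subalgebra $D\otimes M_n\subset A$, and a completely positive contraction $\beta:A\to A$ such that, for each $x\in\mathcal F$,
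\begin{enumerate}
\item[(1)] $x\approx_\ep x_1+\beta(x)$ for some $x_1\in\Her(\theta)$ with $\|x_1\|\le\|x\|$;
\item[(2)] $\beta(x)$ is within $\ep$ of $D\otimes1_n$, and $e\beta(x)\approx_\ep\beta(x)\approx_\ep\beta(x)e$.
\end{enumerate}
\end{df}

An element $e$ as above always exists. All we need from (1) and (2) is that each $x\in\mathcal F$ lies within $2\ep$ of $\Her(\theta)+D\otimes 1_n$.

\begin{lem}\label{Lunits}
Let $A$ be a non-elementary simple tracially approximately divisible \CA, and put $B=A\otimes\K$. Let $\mathcal F\subset B$ be finite, and let $\ep>0$, $t\in B_+\setminus\{0\}$ and $n\in\N$. Then there are a $C^*$-subalgebra $E\otimes M_n\subset B$ and a positive contraction $d\in E$ such that each of the elements
\begin{equation}\label{Edefects}
(d\otimes e_{ij})x-x(d\otimes e_{ij}),\qquad x-x(d^2\otimes1_n)\qquad (x\in\mathcal F,\ 1\le i,j\le n)
\end{equation}
is within $\ep$ of some $z\in B$ with $\la z\ra\le\la t\ra$.
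\end{lem}

\begin{proof}
After a small perturbation we may assume that $\mathcal F\subset M_N(A)$ for some $N$. By (C5), there is $s\in A_+\setminus\{0\}$ with $2N\la s\ra\le\la t\ra$. Apply Definition \ref{Dtad} to the matrix entries of the elements of $\mathcal F$, with $s$, $n$ and the tolerance $\ep/(8N^2)$. Put $E=M_N(D)$, so that $E\otimes M_n=M_N(D\otimes M_n)\subset B$. For each $x\in\mathcal F$ we obtain $y\in E$ and $r\in M_N(\Her(\theta))$ with
\[
x\approx_{\ep/4}y\otimes1_n+r .
\]
Note that $\la r\ra\le N\la\theta\ra\le N\la s\ra$.

Take $d$ from an approximate identity of $E$ so that $dy\approx_{\ep/2}yd$ and $yd^2\approx_{\ep/2}y$ for these finitely many $y$. Then each element in \eqref{Edefects} is within $\ep$ of the same expression with $r$ in place of $x$. That expression has class at most $2\la r\ra\le\la t\ra$.
\end{proof}

\section{Strict comparison}

\begin{lem}\label{Ldivide}
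Let $A$ and $B$ be as in Lemma \ref{Lunits}. Suppose that $a,b\in B_+$ and $n\la a\ra\le n\la b\ra$ for some $n\in\N$. Then $\la a\ra\le\la b\ra+\la s\ra$ for every $s\in B_+\setminus\{0\}$.
\end{lem}

\begin{proof}
Let $\ep>0$. All indices below run from $1$ to $n$. Since ${\rm diag}(a,\dots,a)\lesssim{\rm diag}(b,\dots,b)$ in $M_n(B)$, there are $c_{ij}\in B$ such that the elements $y_{ijlm}=c_{ij}bc_{lm}^*$ satisfy
\[
\sum_j y_{ijlj}\approx_\ep\delta_{il}\,a\qquad\text{for all } i,l.
\]
By (C5), choose $t\in B_+\setminus\{0\}$ with $(n^4+1)\la t\ra\le\la s\ra$. Apply Lemma \ref{Lunits} with $\ep$, $t$, $n$ and the set consisting of $a$ and all the $y_{ijlm}$. Put $v_{ij}=d\otimes e_{ij}$ and $w=\sum_{i,j}v_{ij}c_{ij}$. Then
\[
wbw^*=\sum_{i,j,l,m}v_{ij}y_{ijlm}v_{ml}\qquad\text{and}\qquad v_{ij}v_{ml}=\delta_{jm}\,d^2\otimes e_{il}.
\]
Hence
\begin{align*}
a-wbw^*={}&\sum_{i,l}\Big(\delta_{il}\,a-\sum_jy_{ijlj}\Big)(d^2\otimes e_{il})\\
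&+\big(a-a(d^2\otimes1_n)\big)-\sum_{i,j,l,m}\big(v_{ij}y_{ijlm}-y_{ijlm}v_{ij}\big)v_{ml}.
\end{align*}
The sum in the first line has norm less than $n^2\ep$. Each of the $n^4+1$ terms in the second line is within $\ep$ of an element of class at most $\la t\ra$. So $a$ is within $(n^4+n^2+1)\ep$ of an element $wbw^*+z$ with $\la z\ra\le\la s\ra$. This element has class at most $\la b\ra+\la s\ra$. As $\ep$ is arbitrary, (C3) completes the proof.
\end{proof}

\begin{thm}[cf.\ Theorem 3.3 of \cite{HO} and Theorem 5.2 of \cite{FLL}]\label{Tsc}
If $A$ is a simple tracially approximately divisible \CA, then $\Cu(A)$ is almost unperforated and $A$ has strict comparison.
\end{thm}

\begin{proof}
By (C6), it is enough to prove the first assertion. If $A$ is elementary, then $\Cu(A)=\{0,1,\dots,\infty\}$ and the assertion is clear. So assume that $A$ is non-elementary, and put $B=A\otimes\K$. Let $a,b\in B_+$ satisfy $(k+1)\la a\ra\le k\la b\ra$. We may assume that $b\ne0$.

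By (C5), there are mutually orthogonal, Cuntz equivalent positive elements $h_0,\dots,h_k\in\Her(b)$ of norm one. Put
\[
g=1-f_{1/2}(h_0),\qquad b_0=gbg,\qquad s=(h_0-1/2)_+\ne0.
\]
Since $gs=0$, the elements $b_0$ and $s$ of $\Her(b)$ are orthogonal. Hence $\la b_0\ra+\la s\ra\le\la b\ra$.

Note that $\la gb^{1/2}\ra=\la b_0\ra$. So the equation $b^{1/2}=gb^{1/2}+f_{1/2}(h_0)b^{1/2}$ gives $\la b\ra\le\la b_0\ra+\la h_0\ra$. Next, $h=h_1+\dots+h_k$ satisfies $h=gh\in\overline{gb^{1/2}B}$. Thus $k\la h_0\ra=\la h\ra\le\la b_0\ra$ by (C3). It follows that
\[
(k+1)\la a\ra\le k\la b\ra\le k\la b_0\ra+k\la h_0\ra\le(k+1)\la b_0\ra .
\]
Lemma \ref{Ldivide} now yields $\la a\ra\le\la b_0\ra+\la s\ra\le\la b\ra$.
\end{proof}

\section{Stable rank one}

In this section $G$ denotes the norm closure of $GL(\widetilde A)$. It is closed under products and adjoints, and it contains every scalar multiple of a positive element.

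\begin{lem}\label{Lkey}
Let $A$ be a simple \CA\ with strict comparison and with $\QT(A)\ne\{0\}$. Let $b\in A_+$ and $r\in A$ satisfy
\[
3d_\tau(r)<d_\tau(b)\qquad\text{for all }\tau\in\QT(A)\setminus\{0\}.
\]
If $y\in G$ and $yb=0$, then $y+r\in G$.
\end{lem}

\begin{proof}
\emph{Case 1: $y$ is positive.} Fix $\delta>0$ and put
\[
m=y+r^*r+rr^*,\qquad q=(\delta-m)_+,\qquad e=f_{2\delta}(m),\qquad c=q^{1/2}b^2q^{1/2}.
\]
Then $m,q,e\in\widetilde A_+$ and $c\in A_+$. Since $eq=0$, we have
\begin{equation}\label{Eorth}
ec^{1/2}=c^{1/2}e=0.
\end{equation}

We first show that $c$ dominates $r$. From $\delta\cdot 1\le q+m$ and $yb=0$ we get
\[
\delta b^2\le bqb+br^*rb+brr^*b .
\]
As $\la bqb\ra=\la c\ra$, this gives $\la b\ra\le\la c\ra+2\la r\ra$. Hence $3d_\tau(r)<d_\tau(c)+2d_\tau(r)$ for all $\tau\ne0$, where $d_\tau(r)$ is finite by hypothesis. So $d_\tau(r)<d_\tau(c)$ for all $\tau\neq0$, and in particular $c\ne0$. By strict comparison, $\la r\ra\le\la c\ra$. By (C4), $r$ is a limit of elements $ucv$ with $u,v\in A$.

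Given $u,v\in A$, put
\[
y'=eye,\qquad\alpha=euc^{1/2},\qquad\beta=c^{1/2}ve .
\]
By \eqref{Eorth}, $\alpha^2=\beta^2=\alpha y'=y'\beta=0$. Therefore, for every $t>0$,
\begin{equation}\label{Eid}
(1+t^{-1}\alpha)\,(y'+t^2)\,(1+t^{-1}\beta)=y'+\alpha\beta+t(\alpha+\beta)+t^2 .
\end{equation}
The three factors on the left are invertible, because $\alpha^2=\beta^2=0$ and $y'\ge0$. Letting $t\to0$ shows that $e(y+ucv)e=y'+\alpha\beta\in G$. Letting $ucv\to r$ then gives $e(y+r)e\in G$.

Finally, each of $y$, $r^*r$ and $rr^*$ is at most $m$, and $\|(1-e)m(1-e)\|\le2\delta$. So $y^{1/2}(1-e)$, $r(1-e)$ and $(1-e)r$ all have norm at most $(2\delta)^{1/2}$. Thus $e(y+r)e\to y+r$ as $\delta\to0$, and $y+r\in G$.

\emph{Case 2: $y$ is arbitrary.} Choose invertible elements $y_n\to y$, and write $y_n=u_n|y_n|$ with $u_n\in\widetilde A$ unitary. Since $|y_n|\to|y|$, we have $u_n|y|\to y$. Now $|y|b=0$ and $\la u_n^*r\ra=\la r\ra$, so Case 1 gives $|y|+u_n^*r\in G$. Hence
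\[
y+r=\lim_{n\to\infty}u_n\big(|y|+u_n^*r\big)\in G.\qedhere
\]
\end{proof}

\begin{thm}\label{Tsr}
A simple \CA\ with strict comparison is purely infinite or has stable rank one.
\end{thm}

\begin{proof}
Let $A$ be such an algebra. If $\QT(A)=\{0\}$, then $A$ is purely infinite (see Definition \ref{Dsc}). If $A$ is elementary, it has stable rank one. So assume that $\QT(A)\neq\{0\}$ and that $A$ is non-elementary.

Let $x\in\widetilde A$ be non-invertible. We must show that $x\in G$. At least one of $x^*x$ and $xx^*$ is non-invertible. Since $G^*=G$, we may assume that $0$ is in the spectrum of $|x|$. Fix $\ep>0$ and put
\[
k=f_{2\ep}(|x|),\qquad q=(\ep-|x|)_+ .
\]
Then $\|x-xk\|\le2\ep$, $q\ne0$ and $kq=0$. As $A$ is an essential ideal of $\widetilde A$, there is $a\in A$ with $qa\ne0$. Then $b=qaa^*q$ is a non-zero element of $A_+$ with $kb=0$.

By (C5), choose $t\in A_+$ of norm one with $4\la t\ra\le\la b\ra$, and put $s=(t-1/2)_+$. For $\tau\ne0$ we have $0<d_\tau(s)<\infty$, and so $3d_\tau(s)<d_\tau(b)$. Since $A$ is simple, the elements $usv$ with $u,v\in A$ span a dense subspace of $A$. So there are $\lambda\in\C$ and $r_1,\dots,r_N\in A$ with $\la r_j\ra\le\la s\ra$ for all $j$ and
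\[
x\approx_\ep\lambda+r_1+\dots+r_N .
\]
Define
\[
y_j=(\lambda+r_1+\dots+r_j)k\qquad(0\le j\le N).
\]
Then $y_0=\lambda k\in G$, and $y_jb=0$ for every $j$. Moreover, $y_j=y_{j-1}+r_jk$ with $\la r_jk\ra\le\la s\ra$. By Lemma \ref{Lkey} and induction, $y_N\in G$. Since $\|x-y_N\|<3\ep$ and $\ep$ is arbitrary, $x\in G$.
\end{proof}

We now obtain the theorem of Fu, Li and Lin, with no separability assumption.

\begin{cor}\label{Cmain}
Let $A$ be a simple tracially approximately divisible \CA. Then $A$ has strict comparison, and $A$ is purely infinite or has stable rank one.
\end{cor}

\begin{proof}
Combine Theorem \ref{Tsc} and Theorem \ref{Tsr}.
\end{proof}

\begin{cor}[Corollary 6.8 of \cite{FLL}]\label{CZ}
A simple $\Z$-stable \CA\ $A$ is purely infinite or has stable rank one. In particular, if $A$ is finite, then it has stable rank one.
\end{cor}

\begin{proof}
Theorem 4.5 of \cite{R04} states that, for a $\Z$-stable \CA, the semigroup of Cuntz classes of positive matrices over it is almost unperforated. Applied to $A\otimes\K$, it shows that $\Cu(A)$ is almost unperforated. Now use (C6) and Theorem \ref{Tsr}. A purely infinite simple algebra contains an infinite projection, which gives the last assertion.
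\end{proof}

\begin{rem}
The comparison hypothesis in Theorem \ref{Tsr} cannot be omitted: Villadsen constructed finite unital simple \CA s of higher stable rank (\cite{V}).
\end{rem}

\begin{rem}
In \cite{FLL}, the computation of $\Cu(A)$ is a step towards stable rank one. That order can now be reversed, at the cost of a deep theorem which is not used above. Let $A$ be separable, simple and non-elementary, with strict comparison and $\QT(A)\ne\{0\}$. The proof of Theorem \ref{Tsr} shows that $A$ has stable rank one. By Theorem 7.14 of \cite{APRT} (see \cite{T20} for the unital case), the rank map of such an algebra is onto the set ${\rm LAff}_+(\QT(A))$ of Definition 2.9 of \cite{FLL}. Together with strict comparison, this implies (see Section 2 of \cite{Lin}) that $\Cu(A)$ is almost divisible and that
\[
\Cu(A)=(V(A)\setminus\{0\})\sqcup{\rm LAff}_+(\QT(A)),
\]
where $V(A)$ consists of the classes of projections. This recovers the description of $\Cu(A)$ in Theorem 5.7 and Remark 5.8 of \cite{FLL}, with strict comparison in place of tracial approximate divisibility.
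\end{rem}

\end{document}
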